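# Optimal product–trace estimates in finite semisimple algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the $r$-tuples of units in a finite semisimple $\mathbb F_q$-algebra whose product is $x$ and whose sum has trace $a$. Guo, Lin and Tang proved Wan's conjectured square-root estimate for regular $x$ and $a\neq0$. We prove an estimate for every unit $x$ and every $a$. For regular $x$ we find further main terms and a smaller constant, and a symplectic or orthogonal Sato–Tate law shows that this constant is best possible. For non-regular $x$ we determine the true order of the error for all but boundedly many $a$. It is governed by Turán numbers and exceeds the square-root bound.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$, let $r\ge2$, and let $B=\prod_i M_{d_i}(\mathbb F_{q^{n_i}})$, with reduced trace $\operatorname{Tr}_B:B\to k$. For $x\in B^\times$ and $a\in k$ put
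$$\mathcal N(x,a)=\#\{(g_1,\dots,g_r)\in (B^\times)^r:\ g_1\cdots g_r=x,\ \operatorname{Tr}_B(g_1+\dots+g_r)=a\}.$$
Throughout,
$$N=\sum n_id_i^2,\qquad M=\sum n_id_i,\qquad w=(r-1)M,\qquad \varepsilon=(-1)^{(r-1)\sum d_i},$$
$$A=\frac{(r-1)(N-M)}2,\qquad \theta=\frac{(r-1)N-1}2=A+\frac{w-1}2 .$$
We set $e=1$ if $w$ is even and $e=0$ if $w$ is odd.

### 1.1. Previous results

Wan [W, Conjecture 4.3], in the form corrected in [GLT], conjectured that
$$\big|\mathcal N(x,a)-|B^\times|^{r-1}/q\big|\le r^Mq^\theta$$
for regular $x$ and $a\ne0$. The case $B=k$ is due to Moisio and Wan [MW]. The best result known to us is that of Guo, Lin and Tang [GLT]: for regular $x$ and $a\neq0$,
$$\Big|\mathcal N(x,a)-\frac{|B^\times|^{r-1}-\varepsilon q^A}{q}\Big|\le (R_0-m_0(a)-1)\,q^\theta\le(r^M-1)\,q^\theta. \tag{1}$$
Here $R_0$ and $m_0(a)$, defined below, are their $R_{B,x}$ and $m_{B,x}(a)$.

We replace $r^M-1$ by the optimal constant (Corollary 2 and Theorem 3). We also remove both hypotheses: regularity in Theorem 1, and $a\ne0$ in Theorem 10.

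### 1.2. Invariants of $x$

The algebra $B\otimes_k\bar k$ is a product of matrix algebras. Let $\Omega$ be the set of pairs $\omega$ consisting of one of these factors and an eigenvalue $\xi_\omega$ of $x$ in that factor. Let $\mu_\omega$ be the partition giving the sizes of the corresponding Jordan blocks. Then $\sum|\mu_\omega|=M$, and $x$ is *regular* exactly when each $\mu_\omega$ has one part.

The group $\operatorname{Gal}(\bar k/k)$ permutes $\Omega$. For an orbit $o$, write $f_o$ for its size and $\mu_o$ for its partition.

We use the modified Hall–Littlewood polynomial in $r$ variables,
$$H_\mu(X_1,\dots,X_r;T)=\sum_\lambda\widetilde K_{\lambda\mu}(T)\,s_\lambda(X_1,\dots,X_r).$$
Here $s_\lambda$ is the Schur polynomial, and the modified Kostka–Foulkes polynomials $\widetilde K_{\lambda\mu}$ lie in $\mathbb Z_{\ge0}[T]$ by [Ma, III.6]. For one part, $H_{(b)}=s_{(b)}$.

Define polynomials $\Phi_j$ by
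$$\prod_{\omega\in\Omega}H_{\mu_\omega}(X_{\omega,1},\dots,X_{\omega,r};T)=\sum_j\Phi_j(X)\,T^j .$$
Let $z_{\omega,1},\dots,z_{\omega,r}\in\bar k$ be the roots of $z^r=\xi_\omega$, with multiplicity. Define:

- $R_j=\Phi_j(1,\dots,1)$;
- $\kappa_j$, the coefficient of $U^{\lfloor w/2\rfloor}$ in $\Phi_j$ after substituting $X_{\omega,i}=U^{i-1}$;
- $m_j(a)$, the sum of the coefficients in $\Phi_j$ of the monomials $X^\alpha$ with $r\sum\alpha_{\omega,i}z_{\omega,i}=a$;
- $D_j(a)=R_j-\kappa_j-(1+e)\,m_j(a)$.

Note that $m_j(a)=0$ for all but at most $R_j$ values of $a$.

For the main term, write
$$P(U,T)=\prod_oH_{\mu_o}\big(1,U^{f_o},\dots,U^{(r-1)f_o};T^{f_o}\big)=\sum_{i,j}c_{ij}U^iT^j,\qquad c_{-1,j}=0,$$
and put
$$\beta_j=\sum_{0\le i\le w/2}(c_{ij}-c_{i-1,j})\,q^i,\qquad
\Delta(x,a)=\mathcal N(x,a)-\frac{|B^\times|^{r-1}-\varepsilon q^A\sum_j\beta_jq^j}{q}.$$

Finally, let $\tau_r(c)$ be the maximum of $\sum_{l<l'}\alpha_l\alpha_{l'}$ over non-negative integers with $\alpha_1+\dots+\alpha_r=c$. This is the number of edges of the $r$-partite Turán graph on $c$ vertices; for example, $\tau_2(c)=\lfloor c^2/4\rfloor$. With $\mu'$ denoting the conjugate partition, set
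$$\delta=\sum_{\omega\in\Omega}\sum_{i\ge1}\tau_r(\mu'_{\omega,i}).$$
Thus $\delta=0$ if and only if $x$ is regular.

We write $\mathcal N_\nu$ and $\Delta_\nu$ for the quantities attached to $x$ in the $\mathbb F_{q^\nu}$-algebra $B_\nu=B\otimes_k\mathbb F_{q^\nu}$. This extension does not change $\theta,\delta,R_j,\kappa_j$ or $m_j(a)$.

### 1.3. New results

**Theorem 1.** *Let $x\in B^\times$ be arbitrary and let $a\in k^\times$. In every characteristic,*
$$|\Delta(x,a)|\le\sum_{j=0}^{\delta}\big(D_j(a)+e\,m_j(a)\,q^{-1/2}\big)\,q^{\theta+j}. \tag{2}$$
*The leading coefficient is exact, in the sense that*
$$\limsup_{\nu\to\infty}\frac{|\Delta_\nu(x,a)|}{q^{\nu(\theta+\delta)}}=D_\delta(a). \tag{3}$$
*It is computed from*
$$\Phi_\delta=\prod_{\omega}\prod_{u\ge0}s_{\mu_\omega^{[u]}}(X_{\omega,1},\dots,X_{\omega,r}),\qquad\text{where }\ \mu^{[u]}=(\mu_{ur+1},\dots,\mu_{ur+r}). \tag{4}$$

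Let $\kappa(r,M)$ be the coefficient of $U^{\lfloor w/2\rfloor}$ in $(1+U+\dots+U^{r-1})^M$, and put
$$C(r,M)=r^M-\kappa(r,M).$$

**Corollary 2.** *For regular $x$ and $a\ne0$,*
$$|\Delta(x,a)|\le(R_0-\kappa_0-m_0(a))\,q^\theta\le C(r,M)\,q^\theta. \tag{5}$$
*Moreover, if the main term in (1) is kept, the constant $R_0-m_0(a)-1$ there can be lowered by $(\kappa_0-1+e\,m_0(a))(1-q^{-1/2})$.*

Suppose $p\nmid r$. Call $x$ *generic* if every $\mu_\omega=(1)$ and the $r^M$ sums $\sum_\omega z_\omega$ with $z_\omega^r=\xi_\omega$ are distinct.

**Theorem 3.** *Fix $r$ and $M$, and let $D=C(r,M)$. Let $\mathbf K=\mathrm{USp}(D)$ if $w$ is even and $\mathbf K=\mathrm O(D)$ if $w$ is odd. Let $q\to\infty$ through prime powers coprime to $r$.*

*All but a proportion $O_{r,M}(1/q)$ of the elements of $B$ are generic units. For any choice of generic $x$, the numbers $\Delta(x,a)/q^\theta$, $a\in k^\times$, become distributed like the trace of a Haar-random element of $\mathbf K$.*

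*Consequently, for each $r$ and each fixed list $(n_i,d_i)$, the constant $C(r,M)$ in (5) is best possible. No other main term independent of $a$ permits a smaller constant.*

The next statement is a converse to Wan's conjecture.

**Corollary 4.** *Let $x$ be non-regular, and let $a\ne0$ satisfy $m_\delta(a)=0$. Put $E_\nu=\mathcal N_\nu(x,a)-|B_\nu^\times|^{r-1}/q^\nu$.*

1. *If some part of some $\mu_\omega$ has multiplicity not divisible by $r$, then $\limsup_\nu|E_\nu|/q^{\nu(\theta+\delta)}=R_\delta-\kappa_\delta\ge1$.*
2. *Otherwise $|E_\nu|\sim q^{\nu(\theta+\delta-1/2)}$.*

*In both cases the estimate $E_\nu=O(q^{\nu\theta})$ fails.*

### 1.4. Examples

*Fields.* For $B=\mathbb F_{q^n}$, (5) gives
$$\Big|\mathcal N(x,a)-\frac{(q^n-1)^{r-1}+(-1)^r\beta_0}{q}\Big|\le C(r,n)\,q^{((r-1)n-1)/2}.$$
Here $\beta_0$ is $1-q+q^n-q^{n+1}+q^{2n}-\cdots$, keeping the terms of degree at most $(r-1)n/2$. For $r=2$ and $n=2,3,4,5$, the constants $3,7,15,31$ of [GLT] become $2,5,10,22$.

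*Scalar matrices.* Take $r=2$ and $x=\xi I\in M_d(k)$. For $d=2$ we have $H_{(1,1)}=s_{(2)}+Ts_{(1,1)}$, and (2) gives
$$|\mathcal N(x,a)-(q^3-2q^2-q)|\le2q^{3/2}.$$
As a check, for odd $q$ one can sort $g_1$ by trace and determinant. The difference is then $q\sum_{y\in k}\eta\big(a^2y^2-4y(y+\xi)^2\big)$, with $\eta$ the quadratic character. For $d=3$ we have $\theta=4$ and $\delta=2$, and the error has order $q^6$ when $a^2\ne4\xi$.

### 1.5. Sources of the method

The Fourier reduction, tensor induction and the use of the Goursat–Kolchin–Ribet criterion follow [GLT]. We add a grading, which lets us use Zelingher's formula [Z] for all conjugacy classes. For $r=2$, non-regular matrix Kloosterman sums were estimated by Erdélyi and Tóth [ET].

The computation at $0$ extends that of Fu and Wan [FW2] for symmetric powers. Computing monodromy by Fourier transform follows Katz [K2] and Rojas-León and Wan [RW], who treat $M=1$. Ebadi [Eb] recently determined weights and monodromy for a different family built from rank-two Kloosterman sheaves, in which the rank $C(2,n)$ also occurs.

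## 2. The leading coefficient of $H_\mu$

**Lemma 5.** *As a polynomial in $T$, $H_\mu(X_1,\dots,X_r;T)$ has degree $\sum_i\tau_r(\mu'_i)$ and leading coefficient $\prod_{u\ge0}s_{\mu^{[u]}}(X_1,\dots,X_r)$.*

*Proof.* Let $Q$ be a prime power and $V$ a finite $\mathbb F_Q[[y]]$-module of type $\mu$. We use two classical facts; see [Bu], [Ki, §1] and [Z, Theorem 1.2]. First,
$$H_\mu(X;Q)=\sum_{0=V_0\subseteq\dots\subseteq V_r=V}\ \prod_{l=1}^rX_l^{\dim V_l/V_{l-1}},$$
where the sum runs over chains of submodules. Second, a module of type $\lambda$ has
$$\prod_{i\ge1}Q^{\rho'_{i+1}(\lambda'_i-\rho'_i)}\binom{\lambda'_i-\rho'_{i+1}}{\rho'_i-\rho'_{i+1}}_Q$$
submodules of type $\rho\subseteq\lambda$ (Birkhoff's formula). This is a monic polynomial in $Q$ of degree $\sum_i\rho'_i(\lambda'_i-\rho'_i)$.

Group the chains by the types $\lambda^{(l)}$ of the $V_l$, and put $\alpha_{il}=(\lambda^{(l)})'_i-(\lambda^{(l-1)})'_i$. The arrays that occur are exactly the non-negative integer arrays with $\sum_l\alpha_{il}=\mu'_i$ and
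$$\alpha_{i1}+\dots+\alpha_{il}\ge\alpha_{i+1,1}+\dots+\alpha_{i+1,l}\qquad\text{for all }i,l. \tag{6}$$
Each array contributes $\prod_{i,l}X_l^{\alpha_{il}}$ times a monic polynomial of degree
$$\sum_i\sum_{l<l'}\alpha_{il}\alpha_{il'}\le\sum_i\tau_r(\mu_i').$$

Write $\mu'_i=ru_i+v_i$ with $0\le v_i<r$. Equality holds exactly when, for each $i$, the $\alpha_{il}$ differ by at most one. This means $\alpha_{il}=u_i+\mathbf 1_{S_i}(l)$ for a set $S_i\subset\{1,\dots,r\}$ of size $v_i$. Condition (6) becomes
$$lu_i+|S_i\cap[1,l]|\ge lu_{i+1}+|S_{i+1}\cap[1,l]|\qquad(1\le l\le r).$$
If $u_i>u_{i+1}$, this is automatic. If $u_i=u_{i+1}$, it says that $S_i$ and $S_{i+1}$ are adjacent columns of a semistandard tableau.

So for each $u$, the sets $S_i$ with $u_i=u$ form an arbitrary semistandard tableau with column lengths $v_i$, and these tableaux are independent. For $1\le l\le r$, we have $u_i=u$ and $v_i\ge l$ exactly when $\mu_{ur+r}<i\le\mu_{ur+l}$. Hence the $u$-th tableau has shape $(\mu_{ur+l}-\mu_{ur+r})_{l}$. Also $\sum_iu_i=\sum_u\mu_{ur+r}$.

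The coefficient of $T^{\sum\tau_r(\mu'_i)}$ is therefore
$$\prod_u(X_1\cdots X_r)^{\mu_{ur+r}}\,s_{(\mu_{ur+l}-\mu_{ur+r})_l}(X)=\prod_us_{\mu^{[u]}}(X)\ne0.\qquad\square$$

In particular $\Phi_j=0$ for $j>\delta$, and (4) holds.

## 3. A graded sheaf

Fix a prime $\ell\ne p$, an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, and a non-trivial additive character $\psi$ of $k$, extended to finite extensions by the trace. Frobenius always means geometric Frobenius.

The Kloosterman sheaf $\mathcal K$ on $\mathbb G_{m,k}$ has the following properties.

**(K1)** It is lisse of rank $r$ and pure of weight $r-1$. Its trace at $y$ is $(-1)^{r-1}\sum_{y_1\cdots y_r=y}\psi(y_1+\dots+y_r)$ [K1, 4.1.1].

**(K2)** The inertia group $I_0$ acts unipotently with one Jordan block, and Frobenius acts trivially on $\mathcal K^{I_0}$ [K1, 7.4.3].

**(K3)** All slopes at $\infty$ equal $1/r$. If $p\nmid r$, the pullback by $t\mapsto t^r$ restricts on $I_\infty$ to $\mathcal L_\chi\otimes\bigoplus_{\zeta^r=1}\mathcal L_{\psi(r\zeta t)}$. Here the Kummer character $\chi$ is trivial for odd $r$ and quadratic for even $r$ [FW1, Theorem 1.1].

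**(K4)** The geometric monodromy group $\Gamma$ is $\mathrm{Sp}_r$ for even $r$, and $\mathrm{SL}_r$ for odd $pr$. For $p=2$ and odd $r$ it is $\mathrm{SO}_r$, except that it is $G_2$ for $r=7$ [K1, 11.1]. Geometrically, $\mathcal K^\vee$ is the pullback of $\mathcal K$ by $t\mapsto(-1)^rt$ [K1, 4.1.4].

We also use Zelingher's formula [Z, Theorem 1.2], combined with the multiplicativity theorem of Carmon and Zelingher ([CZ], stated as [Z, Theorem 2.1]).

**(Z)** Let $\mathbb F_Q\supseteq k$ and $y\in\mathrm{GL}_d(\mathbb F_Q)$. Let $\eta_i$ represent the Galois orbits of eigenvalues of $y$, with degrees $b_i$ over $\mathbb F_Q$ and Jordan partitions $\lambda_i$. Then
$$\sum_{g_1\cdots g_r=y}\psi\big(\operatorname{tr}(g_1+\dots+g_r)\big)=(-1)^{(r-1)d}Q^{(r-1)\binom d2}\prod_iH_{\lambda_i}(\gamma_{i1},\dots,\gamma_{ir};Q^{b_i}),$$
where the $\gamma_{il}$ are the eigenvalues of the Frobenius of $\mathbb F_{Q^{b_i}}$ on $\mathcal K$ at $\eta_i$.

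**The construction.** Since $\widetilde K_{\lambda\mu}\in\mathbb Z_{\ge0}[T]$, there is a graded direct sum $W_\mu$ of Schur functors whose graded character on $\mathrm{GL}_r$ is $H_\mu$.

Let $Z$ be the finite étale $k$-scheme with $Z(\bar k)=\Omega$. The eigenvalues define a morphism $Z\to\mathbb G_m$. Pull $\mathcal K$ back to $Z\times\mathbb G_m$ by $(\omega,t)\mapsto\xi_\omega t^r$, and apply $W_{\mu_o}$ on the component $o$. Then take the tensor induction along $Z\times\mathbb G_m\to\mathbb G_m$; its stalk is the tensor product of the stalks over the fibre.

The result is a graded lisse sheaf $\mathcal M=\bigoplus_{j=0}^\delta\mathcal M_j$ on $\mathbb G_{m,k}$, and its formation commutes with extension of $k$. Geometrically,
$$\mathcal M\cong\bigotimes_{\omega\in\Omega}W_{\mu_\omega}(\mathcal V_\omega),\qquad\mathcal V_\omega=[t\mapsto\xi_\omega t^r]^*\mathcal K. \tag{7}$$
Each $\mathcal M_j$ has rank $R_j$ and is pure of weight $w$.

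Frobenius permutes the factors in each orbit cyclically, so we need the following identity. Suppose $F$ acts on $Y_1\otimes\dots\otimes Y_f$ through graded isomorphisms $Y_1\to Y_2\to\dots\to Y_f\to Y_1$. Then
$$\sum_j\operatorname{tr}\big(F\mid(Y_1\otimes\dots\otimes Y_f)_j\big)T^j=\sum_j\operatorname{tr}\big(F^f\mid (Y_1)_j\big)T^{fj}. \tag{8}$$
To see this, transport a homogeneous basis of $Y_1$ to the other factors. Only tensors with the same basis vector in every position contribute to the trace. The same proof applies to bigraded spaces.

The element $t^rx$ has the same partitions as $x$, with eigenvalues $t^r\xi_\omega$. So (Z) and (8) give, for $t\in k^\times$,
$$\sum_{g_1\cdots g_r=t^rx}\psi\big(\operatorname{Tr}_B(g_1+\dots+g_r)\big)=\varepsilon q^A\sum_jq^j\operatorname{tr}(\mathrm{Frob}_t\mid\mathcal M_j).$$
Now detect the trace condition by additive characters, and substitute $g_l\mapsto t^{-1}g_l$ for $t\ne0$. This yields
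$$\mathcal N(x,a)=\frac{|B^\times|^{r-1}}q+\varepsilon q^{A-1}\sum_{j=0}^\delta q^j\sum_{t\in k^\times}\psi(-at)\operatorname{tr}(\mathrm{Frob}_t\mid\mathcal M_j). \tag{9}$$

Call $\xi,\xi'\in\bar k^\times$ *equivalent* if $\xi'\in\{\xi,(-1)^r\xi\}$. Let $\eta_1,\dots,\eta_s$ represent the classes of the $\xi_\omega$. The next lemma is in [GLT] for $p\nmid r$; we need it for all $p$.

**Lemma 6.** *The geometric monodromy group of $\bigoplus_\omega\mathcal V_\omega$ is $\Gamma^s$. The sheaf $\mathcal V_\omega$ is the standard representation of the $i$-th factor if $\xi_\omega=\eta_i$, and its dual if $\xi_\omega=(-1)^r\eta_i$.*

*Proof.* Work over $\bar k$, and write $\mathcal K_c=[t\mapsto ct]^*\mathcal K$. Suppose $\mathcal K_c\cong\mathcal K\otimes\mathcal L$ with $\mathcal L$ lisse of rank one on $\mathbb G_m$.

By (K2), $\mathcal L$ is unramified at $0$. By (K3), its slope at $\infty$ is an integer at most $1/r$, hence zero. So $\mathcal L$ is trivial.

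Let $n$ be the order of $c$, which is prime to $p$. The irreducible sheaf $\mathcal K$ is invariant under the cyclic group generated by $c$, so it descends through $t\mapsto t^n$. Hence $n$ divides $\operatorname{Swan}_\infty\mathcal K=1$, and $c=1$.

With (K4), this shows that for $i\ne i'$ the sheaf $\mathcal K_{\eta_i}$ is not a rank-one twist of $\mathcal K_{\eta_{i'}}$ or of its dual. The Lie algebra of $\Gamma$ is simple, and each of its automorphisms takes the standard representation to itself or to its dual. These are the hypotheses of the Goursat–Kolchin–Ribet criterion [K2, 1.8.2]. It shows that $\bigoplus_i\mathcal K_{\eta_i}$ has monodromy group $\Gamma^s$. This group is connected, so it is unchanged by the finite pullback $t\mapsto t^r$. The last assertion follows from (K4). $\square$

Thus $\mathcal M_j$ is geometrically the representation of $\Gamma^s$ with character $\Phi_j$. Let $h_j$ be the dimension of its space of $\Gamma^s$-invariants.

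## 4. Local and global computations

**Lemma 7.** *The space $\mathcal M_j^{I_0}$ has dimension $\kappa_j$, and Frobenius has trace $\beta_j$ on it. We have $|\beta_j|\le\kappa_jq^{w/2}$. If $x$ is regular, then $|\beta_0-1|\le(\kappa_0-1)q^{w/2}$, and $I_0$ has a Jordan block of size $w+1$ on $\mathcal M_0$.*

*Proof.* Let $F$ be a lift of Frobenius to the decomposition group at $0$. Let $L$ be the logarithm of the unipotent action of a generator of tame inertia. Then $LF=qFL$, and the inertia invariants are $\ker L$.

Let $\omega$ lie in an orbit of size $f$. Property (K2) persists under the pullback $t\mapsto\xi_\omega t^r$ over $\mathbb F_{q^f}$. Indeed, this pullback replaces inertia by an open subgroup and does not change the residue field.

Hence the generic stalk of $\mathcal V_\omega$ is a sum of lines $V_{\omega,0},\dots,V_{\omega,r-1}$, with $F^f$ acting on $V_{\omega,i}$ by $q^{fi}$. For $i\ge1$, $L$ maps $V_{\omega,i}$ isomorphically onto $V_{\omega,i-1}$. So this stalk is an irreducible $\mathfrak{sl}_2$-module with lowering operator $L$, in which $V_{\omega,i}$ has weight $2i-(r-1)$. The operator $F$ permutes the indices $\omega$ and preserves $i$.

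By (7), the generic stalk of $\mathcal M_j$ is an $\mathfrak{sl}_2$-module $\bigoplus_iY_{ij}$, where $Y_{ij}$ has weight $2i-w$ and is stable under $F$. By definition, $\dim Y_{\lfloor w/2\rfloor,j}=\kappa_j$. The bigraded form of (8) gives
$$\sum_{i,j}\operatorname{tr}(F\mid Y_{ij})\,U^iT^j=P(qU,T),\qquad\text{so}\qquad\operatorname{tr}(F\mid Y_{ij})=c_{ij}q^i .$$

By $\mathfrak{sl}_2$-theory, $L:Y_{ij}\to Y_{i-1,j}$ is injective for $i>w/2$ and surjective for $i\le w/2$. In the latter case its kernel has dimension $\dim Y_{ij}-\dim Y_{i-1,j}$. Since $LF=qFL$, the trace of $F$ on this kernel is $c_{ij}q^i-q\cdot c_{i-1,j}q^{i-1}$. Summing over $i\le w/2$ gives dimension $\kappa_j$ and trace $\beta_j$.

The eigenvalues of $F$ on $Y_{ij}$ are $q^i$ times roots of unity, which gives the bound on $\beta_j$. If $x$ is regular, then $Y_{00}$ is a line, and $F$ acts on it by $c_{00}=1$. It has $\mathfrak{sl}_2$-weight $-w$, so it generates an irreducible summand of dimension $w+1$. $\square$

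For $a\in k$ put $\mathcal H_j=\mathcal M_j\otimes\mathcal L_{\psi(-at)}$ and $J_j=\mathcal H_j^{I_\infty}$. Let $p^v$ be the exact power of $p$ dividing $r$.

**Lemma 8.** *If $a\ne0$ or $p\nmid r$, then*
$$\operatorname{Swan}_\infty\mathcal H_j=R_j-m_j(a),\qquad\dim J_j=e\,m_j(a).$$
*If $a=0$ and $p\mid r$, then $\operatorname{Swan}_\infty\mathcal H_j\le R_j/p^v$.*

*Proof.* Suppose $p\nmid r$. By (K3) and (7), $\mathcal H_j$ restricted to $I_\infty$ is a direct sum of characters, one for each monomial $X^\alpha$ of $\Phi_j$, counted with multiplicity. The character is
$$\mathcal L_{\chi^M}\otimes\mathcal L_{\psi(bt)},\qquad b=r\sum\alpha_{\omega,i}z_{\omega,i}-a. \tag{10}$$
It has slope one if $b\ne0$. If $b=0$ it is tame, and it is trivial exactly when $w$ is even.

Suppose $p\mid r$. Pullback by $t\mapsto t^{r/p^v}$ multiplies slopes by $r/p^v$, and purely inseparable pullback preserves them. So all slopes of $\mathcal M_j$ are at most $p^{-v}<1$. This settles $a=0$. For $a\ne0$, all slopes of $\mathcal H_j$ equal one, and $m_j(a)=0$. $\square$

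Let $\iota:\mathbb G_m\hookrightarrow\mathbb P^1$ be the inclusion, and put $\mathbf H_j^i=H^i(\mathbb P^1_{\bar k},\iota_*\mathcal H_j)$. Note that $\mathbf H^0_j\subseteq J_j$. By Deligne [D, 3.2.3 and 1.8.1], $\mathbf H^i_j$ is pure of weight $w+i$, and $J_j$ has weights at most $w$.

**Proposition 9.** *For all $x\in B^\times$ and $a\in k$,*
$$\Delta(x,a)=\varepsilon q^{A-1}\sum_{j=0}^\delta q^j\Big(\operatorname{tr}(F\mid\mathbf H_j^2)-\operatorname{tr}(F\mid\mathbf H_j^1)-\operatorname{tr}(F\mid J_j/\mathbf H_j^0)\Big). \tag{11}$$
*The spaces $\mathbf H^0_j$ and $\mathbf H^2_j$ vanish if $a\ne0$, and both have dimension $h_j$ if $a=0$. Moreover,*
$$\dim\mathbf H^1_j=\operatorname{Swan}_\infty\mathcal H_j-\kappa_j-\dim J_j+2\dim\mathbf H^0_j. \tag{12}$$

*Proof.* The sheaf $\mathcal L_{\psi(-at)}$ is unramified at $0$, with trivial Frobenius there. So Lemma 7 and the trace formula on $\mathbb P^1$ give
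$$\sum_{t\in k^\times}\operatorname{tr}(\mathrm{Frob}_t\mid\mathcal H_j)+\beta_j+\operatorname{tr}(F\mid J_j)=\sum_i(-1)^i\operatorname{tr}(F\mid\mathbf H^i_j).$$
Substituting in (9) proves (11).

Up to a Tate twist, $\mathbf H_j^0$ and $\mathbf H_j^2$ are the geometric invariants and coinvariants of $\mathcal H_j$. The group $\Gamma^s$ is connected and semisimple. Hence $\mathcal M_j$ is geometrically semisimple, and all its rank-one constituents are trivial. This gives the stated dimensions.

Finally, (12) is the Grothendieck–Ogg–Shafarevich formula, since $\mathcal H_j$ is tame at $0$. $\square$

## 5. The estimates

**Proof of Theorem 1.** Let $a\ne0$. By Lemma 8 and Proposition 9, $\dim\mathbf H^1_j=D_j(a)$ and $\dim J_j=e\,m_j(a)$. Since $A-1+(w+1)/2=\theta$, formula (11) and the weight bounds give (2).

Our sheaves commute with extension of $k$. So (11) holds for $\Delta_\nu$, with $q^\nu$ and $F^\nu$ in place of $q$ and $F$, and possibly a different sign. Therefore
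$$\frac{\Delta_\nu(x,a)}{q^{\nu(\theta+\delta)}}=\pm\sum_{i=1}^{D_\delta(a)}u_i^\nu+O(q^{-\nu/2})$$
for fixed complex numbers $u_i$ of modulus one. By Dirichlet's simultaneous approximation theorem, all the $u_i^\nu$ tend to $1$ along some sequence $\nu\to\infty$. This proves (3). Formula (4) follows from Lemma 5. $\square$

**Proof of Corollary 2.** The first inequality in (5) follows from (2) with $\delta=0$.

Coefficientwise, $s_{(b)}\le(X_1+\dots+X_r)^b$. So after substituting $X_{\omega,i}=U^{i-1}$, we have $\Phi_0\le(1+U+\dots+U^{r-1})^M$ coefficientwise. Summing all coefficients except that of $U^{\lfloor w/2\rfloor}$ gives $R_0-\kappa_0\le C(r,M)$.

By Lemma 7, our main term and the one in (1) differ by at most $(\kappa_0-1)q^{\theta-1/2}$. Adding this to (2) gives the last assertion. $\square$

**Proof of Corollary 4.** By Lemma 7, $E_\nu=\Delta_\nu+O(q^{\nu(\theta+\delta-1/2)})$.

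In case 1, some $r$-tuple $\lambda=\mu_\omega^{[u]}$ is not constant. Then $s_\lambda$ contains $X^\lambda$ and the reversed monomial, and these have different degrees under $X_i=U^{i-1}$. By (4), $\Phi_\delta$ does not specialize to a single term, so $R_\delta>\kappa_\delta$. Now apply (3).

In case 2, every $\mu_\omega^{[u]}$ is constant. By Lemma 5, the leading coefficient of $H_{\mu_\omega}$ is $(X_1\cdots X_r)^{|\mu_\omega|/r}$. Hence $R_\delta=\kappa_\delta=1$, and (2) gives $\Delta_\nu=O(q^{\nu(\theta+\delta-1)})$. The coefficient of $T^\delta$ in $P$ is $U^{w/2}$, so $\beta_\delta=q^{\nu w/2}$ over $\mathbb F_{q^\nu}$. Therefore
$$E_\nu=\pm q^{\nu(\theta+\delta-1/2)}+O(q^{\nu(\theta+\delta-1)}).$$

The final assertion follows because $\delta\ge1$. $\square$

We now treat $a=0$, where Wan [W] noted that the square-root estimate can fail. Put $\sigma_j=R_j-m_j(0)$ if $p\nmid r$, and $\sigma_j=R_j/p^v$ if $p\mid r$.

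**Theorem 10.** *For every $x\in B^\times$,*
$$|\Delta(x,0)|\le\sum_{j=0}^\delta\big(h_jq^{1/2}+\sigma_j-\kappa_j+h_j\big)\,q^{\theta+j},\qquad
\limsup_{\nu\to\infty}\frac{|\Delta_\nu(x,0)|}{q^{\nu(\theta+\delta+1/2)}}=h_\delta .$$
*In particular, for regular $x$ we have $\Delta_\nu(x,0)=O(q^{\nu\theta})$ if and only if $h_0=0$. In that case $|\Delta(x,0)|\le C(r,M)\,q^\theta$.*

*Proof.* The space $\mathbf H^2_j$ has dimension $h_j$ and is pure of weight $w+2$. The other two spaces in (11) have weights at most $w+1$. By (12) and Lemma 8, their total dimension is at most $\sigma_j-\kappa_j+h_j$. This gives the inequality.

The limit follows as in Theorem 1, using $\mathbf H^2_\delta$. For the last assertion, use $\sigma_0-\kappa_0\le R_0-\kappa_0\le C(r,M)$. $\square$

For example, let $r$ be even, so that $\Gamma=\mathrm{Sp}_r$. Positive symmetric powers of its standard representation have no invariants, so $h_0=0$ for every regular $x\in\mathrm{GL}_d(k)$. The $n$-th tensor power has invariants exactly when $n$ is even. So for commutative $B$, we have $h_0\ne0$ exactly when the characteristic polynomial of $x$ over $k$ is a square.

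## 6. Proof of Theorem 3

Assume $p\nmid r$.

**Step 1: most elements are generic.** Consider
$$\prod_{\zeta\ne\zeta'}\ \sum_{i=1}^M(\zeta_i-\zeta_i')z_i,$$
where $(\zeta,\zeta')$ runs over ordered pairs of distinct $M$-tuples of $r$-th roots of unity. This polynomial is non-zero. It is invariant under permuting the $z_i$ and under multiplying any $z_i$ by an $r$-th root of unity. So it is a symmetric polynomial in the $z_i^r$, of degree at most $r^{2M}$.

Evaluate it on the $M$ eigenvalues of $x$, and multiply by their product. This gives a non-zero polynomial function on $B\otimes\bar k$ of degree at most $r^{2M}+M$. Where it does not vanish, $x$ is a generic unit. By the Schwartz–Zippel lemma, it vanishes on a proportion $O_{r,M}(1/q)$ of $B$.

**Step 2: the Fourier transform.** Let $x$ be generic, so that $\mathcal M=\mathcal M_0$. Let $\Sigma$ be the set of the $r^M$ numbers $r\sum z_\omega$, and put $\mathcal U=\mathbb A^1\setminus\Sigma$, which is defined over $k$.

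The $\xi_\omega$ are pairwise inequivalent. Indeed, if $\xi_\omega=\xi_{\omega'}$ with $\omega\neq\omega'$, exchanging two distinct roots produces equal sums. If $\xi_{\omega'}=(-1)^r\xi_\omega$, the $r$ choices with $z_{\omega'}=-z_\omega$ produce equal sums. So by Lemma 6, $\mathcal M$ is geometrically irreducible, of rank $r^M\ge2$.

Let $\mathcal A$ be the middle extension of $\mathcal M$ to $\mathbb A^1$. It is unipotent at $0$. By (10), it restricts on $I_\infty$ to $\bigoplus_{b\in\Sigma}\mathcal L_{\chi^M}\otimes\mathcal L_{\psi(bt)}$.

Let $\mathcal F$ be the Fourier transform of $\mathcal A$, with stalks $H^1_c(\mathbb A^1_{\bar k},\mathcal A\otimes\mathcal L_{\psi(-at)})$. Fourier inversion and Laumon's stationary phase theorem ([La, §2]; [K2, 7.3.8, 7.4.2, 7.5.4]) give the following.

- **(a)** $\mathcal F$ is lisse and geometrically irreducible on $\mathcal U$.
- **(b)** For $b\in\Sigma$, the $I_b$-invariants of the generic stalk of $\mathcal F$ have codimension one, and $I_b$ acts on the quotient by the Kummer character $\chi^{-M}$.
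- **(c)** $I_\infty$ acts unipotently on $\mathcal F$, with the same Jordan type as $I_0$ on $\mathcal M/\mathcal M^{I_0}$.

By (b), each element of $I_b$ acts trivially or as a pseudo-reflection. The image of $I_b$ contains a transvection if $w$ is even, and a reflection of determinant $-1$ if $w$ is odd. At every singularity, wild inertia acts unipotently and through a finite group, so $\mathcal F$ is everywhere tame.

For $a\in\mathcal U$ we have $J_0=0$, so the stalk of $\mathcal F$ at $a$ is $\mathbf H^1_0$. Thus $\mathcal F|_{\mathcal U}$ has rank $D=C(r,M)$ and is pure of weight $w+1$. Let $\mathcal F'$ be its twist by $(q^{-(w+1)/2})^{\deg}$. By (11),
$$\Delta_\nu(x,a)/q^{\nu\theta}=\pm\operatorname{tr}(\mathrm{Frob}_a\mid\mathcal F')\qquad(a\in\mathcal U(\mathbb F_{q^\nu})), \tag{13}$$
with a sign independent of $a$.

**Step 3: self-duality.** The sheaf $\mathcal F'$ has weight zero, and by (13) its traces are real. So $\mathcal F'$ and its dual have the same traces. By Chebotarev's theorem and irreducibility, they are isomorphic over $k$.

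Hence the arithmetic monodromy group $G_{\rm ar}$ of $\mathcal F'$ preserves a non-degenerate bilinear form. By Schur's lemma, this form is symmetric or alternating. In characteristic zero, an orthogonal group contains no transvection, and a symplectic group contains no element of determinant $-1$. Writing $G$ for the geometric monodromy group, we get
$$G\subseteq G_{\rm ar}\subseteq\mathbf G,\qquad\mathbf G=\begin{cases}\mathrm{Sp}_D&\text{if }w\text{ is even},\\ \mathrm O_D&\text{if }w\text{ is odd}.\end{cases}$$

**Step 4: $G=\mathbf G$.** If $w=1$, then $D=1$, and (b) gives $G=\mathrm O_1$. Assume $w\ge2$.

The identity component $G^\circ$ is semisimple [D, 1.3.9]. By Lemma 7 and (c), $G$ contains a unipotent element with a Jordan block of size $w\geq2$. So $G^\circ\ne1$.

The sheaf $\mathcal F'$ is tame at $\infty$, and $\mathbb A^1_{\bar k}$ has trivial tame fundamental group. Hence the conjugates of the groups $I_b$, $b\in\Sigma$, generate a Zariski-dense subgroup of $G$. In particular, the pseudo-reflections in $G$ do.

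Let $V$ be the generic stalk, and choose a non-trivial irreducible $G^\circ$-submodule $V'\subseteq V$. Since $G^\circ$ is semisimple, $\dim V'\ge2$. If $\gamma\in G$ is a pseudo-reflection, its fixed hyperplane meets $V'$ non-trivially. The irreducible $G^\circ$-modules $V'$ and $\gamma V'$ therefore meet non-trivially, so they are equal. Thus $V'$ is $G$-stable, and $V'=V$ by (a).

A semisimple Lie subalgebra of $\operatorname{End}V$ that acts irreducibly and is normalized by a pseudo-reflection is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ [K2, Theorem 1.4]. Now $\operatorname{Lie}G$ preserves the form of Step 3, and an invariant form is unique up to a scalar. So $G^\circ=\mathbf G^\circ$. In the orthogonal case $G$ also contains a reflection. Hence $G=G_{\rm ar}=\mathbf G$.

**Step 5: equidistribution.** For $a\in\mathcal U(k)$, the semisimple part of $\mathrm{Frob}_a$ defines a conjugacy class $\vartheta_a$ in the maximal compact subgroup $\mathbf K$ of $\mathbf G$.

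Let $\Lambda$ be a non-trivial irreducible representation of $\mathbf G$. The sheaf $\Lambda(\mathcal F')$ is tame, pure of weight zero, and has no geometric coinvariants. Since $\chi_c(\mathcal U_{\bar k})=1-r^M$, its compactly supported cohomology lies in degree one and has dimension $(r^M-1)\dim\Lambda$. Deligne's theorem [D, 3.3.1] gives
$$\Big|\sum_{a\in\mathcal U(k)}\operatorname{tr}\Lambda(\vartheta_a)\Big|\le(r^M-1)(\dim\Lambda)\sqrt q .$$

This bound is uniform in $p$, $B$ and $x$. By the Peter–Weyl theorem, the $\vartheta_a$ become equidistributed as $q\to\infty$. The sets $\mathcal U(k)$ and $k^\times$ differ by at most $r^M+1$ points. The sign in (13) is irrelevant because $-I\in\mathbf K$. This proves the distribution statement.

**Step 6: optimality.** Both $I$ and $-I$ lie in $\mathbf K$, so both $D$ and $-D$ lie in the support of the limiting law. Hence, for generic $x$,
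$$\max_{a\ne0}\mathcal N(x,a)-\min_{a\ne0}\mathcal N(x,a)\ge\big(2D-o(1)\big)\,q^\theta .$$
By Step 1, generic elements exist for every list $(n_i,d_i)$ once $q$ is large. So no estimate whose main term is independent of $a$ can hold with a constant smaller than $D=C(r,M)$. $\square$

**Remark.** We do not determine the limiting distribution when $p\mid r$. In that case (3), applied to a regular semisimple $x$, still shows that $C(r,M)$ is optimal whenever all $n_i=1$.
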